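\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vect}{Vect}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Prescribing the flow of a $3$D perfect fluid \\ on an arbitrary time interval}
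\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Euler equation is approximately controllable in the Lagrangian sense in any prescribed time, from any regular initial velocity, by a control acting on any open part of the boundary. Glass and Horsin obtained this for the shape of a contractible sphere, in a time short enough to exclude blow-up. Here the control prevents blow-up, although the particles under consideration never leave the domain. These particles form an arbitrary compact set, which may touch the wall, and they follow an arbitrary incompressible motion avoiding the control zone, up to a small error in $C^k$. The approximation holds at all intermediate times, except on planar pieces of the wall. There it holds at the final time, and we show that it can fail before.
\end{abstract}
\maketitle

\section{Introduction}

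\subsection{Presentation of the problem}
Let $\Omega\subset\R^3$ be a smooth, bounded and connected open set with outward unit normal $n$, and let $\Gamma\neq\emptyset$ be an open subset of $\partial\Omega$. We do not assume that $\Gamma$ meets every component of $\partial\Omega$. We study the Euler system
\begin{align}
\label{e1} &\partial_t u+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0 \ \text{ in } (0,T)\times\Omega,\\
\label{e2} &u_{|t=0}=u_0 \ \text{ in }\Omega,\\
\label{e3} &u\cdot n=0 \ \text{ on } (0,T)\times(\partial\Omega\setminus\Gamma).
\end{align}
Nothing is imposed on $\Gamma$. As usual the control is implicit: it consists of the traces on $\Gamma$ of the solution that one constructs.

The control of the final velocity was obtained by Coron \cite{Coron} in dimension two and by Glass \cite{Glass} in dimension three. Their proofs flush the initial fluid, and its vorticity, out of the domain. In the Lagrangian problem one wants instead to bring a set of particles to a target while \emph{keeping it in the domain}.

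Glass and Horsin solved this problem approximately for Jordan curves in the plane, in any time $T$ \cite{GH2}. In dimension three they proved the following \cite{GH3}. Given $u_0\in C^{k,\alpha}$ and two isotopic contractible spheres enclosing the same volume, the first can be sent $C^k$-close to the second, up to reparameterization, in \emph{some sufficiently short time}. The restriction on the time has a clear source. The vorticity carried by the controlled particles cannot be flushed out, and solutions of the uncontrolled equation do blow up (see \cite{Elgindi,ChenHou} for $C^{1,\alpha}$ data, and \cite{ABC} and its references for smooth data).

The method of \cite{GH2,GH3} was made constructive by Horsin and Kavian \cite{HK}. It was carried over to viscous fluids by Glass and Horsin \cite{GHStokes}, by Liao, Sueur and Zhang \cite{LSZ} and by Higaki, Liao and Sueur \cite{HLS}. These works control the final shape of a patch. Nersesyan \cite{Ners} controls the whole flow map of the Navier--Stokes system on the torus, but with a force acting everywhere in the fluid.

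In this paper we remove from the theorem of \cite{GH3} the restriction on the time, the topological assumptions and the reparameterization. We also prescribe the motion at intermediate times, and determine when this can be done up to the wall.

\subsection{Notations and definitions}
Smooth means $C^\infty$. The flow of a vector field $u$ is written $\phi^u(t,s,x)$, with $\phi^u(s,s,x)=x$, and $\phi^u_t:=\phi^u(t,0,\cdot)$. The flow of an autonomous field $X$ is $e^{tX}$. For a compact set $K$, $\|\cdot\|_{C^k(K)}$ is the maximum over $K$ of the derivatives of order at most $k$. The norm of $C^{k,\alpha}$ is $\|\cdot\|_{k,\alpha}$.

\begin{definition}
A vector field on $\overline\Omega$ is \emph{admissible} if it is divergence-free and tangent to $\partial\Omega$ on $\partial\Omega\setminus\Gamma$.
\end{definition}

\begin{definition}
A solution $u$ \emph{confines} a compact set $K\subset\overline\Omega$ if the trajectories issued from some neighborhood of $K$ in $\overline\Omega$ exist on $[0,T]$, those issued from $\Omega$ remaining in $\Omega$ and those issued from $\partial\Omega$ remaining on $\partial\Omega$.
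\end{definition}

\begin{definition}
A point of a surface is \emph{curved} if the second fundamental form is not zero there. The \emph{planar part} $\Pi$ of $\partial\Omega$ is the union of the open subsets of $\partial\Omega$ that lie in a plane. Every point of $\partial\Omega\setminus\Pi$ is thus a limit of curved points.
\end{definition}

\subsection{Main result}
Throughout the paper, $k\geq1$ is an integer and $\alpha\in(0,1)$.

\begin{theorem}\label{main}
Let $T>0$, and let $u_0\in C^{k,\alpha}(\overline\Omega;\R^3)$ be admissible. Let $X\in C^\infty([0,T]\times\overline\Omega;\R^3)$ be admissible at each time, and let $K_0\subset K\subset\overline\Omega$ be compact sets such that
\begin{equation}\label{hyp}
\forall t\in[0,T],\qquad \phi^X_t(K)\subset\overline\Omega\setminus\overline\Gamma \quad\text{and}\quad \phi^X_t(K_0)\cap\overline\Pi=\emptyset .
\end{equation}
Then for every $\eps>0$ there is a solution $(u,p)\in L^\infty(0,T;C^{k,\alpha}(\overline\Omega;\R^4))$ of \eqref{e1}--\eqref{e3}, with $u$ continuous, which confines $K$ and satisfies
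\begin{gather}
\label{final} \|\phi^u_T-\phi^X_T\|_{C^k(K)}<\eps,\\
\label{track} \sup_{t\in[0,T]}\|\phi^u_t-\phi^X_t\|_{C^k(K_0)}<\eps .
\end{gather}
\end{theorem}

One can take $K_0=K$ whenever $K\subset\Omega$, and also whenever $\partial\Omega\setminus\overline\Gamma$ contains no planar piece. For surfaces the theorem gives the following.

\begin{corollary}\label{cor1}
Let $\mathcal S$ be a closed connected surface, of any genus. Let $f_0,f_1:\mathcal S\to\Omega$ be smooth embeddings, smoothly isotopic in $\Omega$, whose images enclose the same volume in $\R^3$. For all $T$, $u_0$ and $\eps$ as above, there is a solution of \eqref{e1}--\eqref{e3} of the same class which confines $f_0(\mathcal S)$ and satisfies $\|\phi^u_T\circ f_0-f_1\|_{C^k(\mathcal S)}<\eps$.
\end{corollary}

One can also take for $X$ the field that \cite{GH3} derives from Krygin's theorem \cite{Krygin}. This shows that the main theorem of \cite{GH3} holds for every $T>0$. The choice $X=0$ shows that blow-up can be prevented forever without renewing the fluid.

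\begin{corollary}\label{cor2}
For $u_0$ as above, $K\subset\Omega$ compact and $\eps>0$, there is a solution of \eqref{e1}--\eqref{e3} in $L^\infty_{loc}([0,\infty);C^{k,\alpha})$ which confines $K$ and satisfies $\|\phi_t^u-\id\|_{C^k(K)}\leq\eps$ for all $t\ge0$.
\end{corollary}

\begin{remark}
The error $\eps$ cannot be removed. As observed in \cite{GH3}, an analytic surface near which $u_0$ is irrotational stays analytic while it is confined. We do not address exact controllability between analytic surfaces.
\end{remark}

\begin{remark}
If $\partial\Omega\setminus\overline\Gamma$ contains a planar piece, the condition on $K_0$ in \eqref{hyp} cannot be dropped. Say that $\Omega=\{x_3>0\}$ near $0\notin\overline\Gamma$. Take $u_0=0$, a small half-ball $K$ centered at $0$, and $X=-\curl(\chi x_3^2e_2/2)$ with a cutoff $\chi$, so that $X=x_3e_1$ near $0$. Suppose that $u$ confines $K$ and that \eqref{track} holds on $K$ with $\eps$ small. The particle issued from $0$ then stays in the planar piece, and $\curl u=0$ along its trajectory by Kelvin's theorem. Hence $\partial_3u_j=\partial_ju_3=0$ there for $j=1,2$, and $\partial_3\phi^u_t(0)$ remains parallel to $e_3$. But $\partial_3\phi^X_T(0)=e_3+Te_1$. So \eqref{track} holds with $K_0=K$ for all data if and only if $\partial\Omega\setminus\overline\Gamma$ has no planar piece.
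\end{remark}

Let us describe the proof. As in \cite{GH3}, the control produces potential flows, which are run fast by means of Coron's time scaling \cite{Coron}. In \cite{GH3} a potential flow is used to match the normal velocity of a surface. We use Lie brackets of potential flows instead, and show that they generate, approximately, every incompressible motion of the \emph{whole} fluid. We can then let the fluid evolve freely for a short time and undo this evolution by a fast potential flow. The vorticity is determined by the flow map, so it returns almost to its initial value. The operation can therefore be repeated with a time step that does not shrink.

Section \ref{sec2} is devoted to potential flows. Theorem \ref{main} and its corollaries are proved in Section \ref{sec3}.

\section{Potential flows}\label{sec2}

\subsection{An extended domain}\label{ssdomain}
Let $D$ be an open ball centered at a point of $\Gamma$. In suitable coordinates centered at this point, there is a cylinder $\{|x'|<4\rho,\ |x_3|<\rho'\}\subset D$ which meets $\partial\Omega$ only in $\Gamma$, and in which $\Omega=\{x_3<F(x')\}$ with $|F|<\rho'/2$. Choose a nonzero $b\in C^\infty_c(\{|x'|<\rho\})$, with $0\le b<\rho'/2$, such that $F+b$ is not affine on $\{|x'|<\rho\}$. Replacing $F$ by $F+b$ defines a smooth connected domain $\cO\supset\Omega$. It coincides with $\Omega$ outside the compact set
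\[
E:=\overline{\cO\setminus\Omega}\subset D,
\]
and $E\cap\partial\Omega\subset\Gamma$. We fix an open ball $B\subset\cO\setminus\overline\Omega$.

Let $\Sigma_0$ be the graph of $F+b$ over $\{|x'|<3\rho\}$. Let $\Sigma_1,\dots,\Sigma_m$ be the components of the complement in $\partial\cO$ of the graph over $\{|x'|\le2\rho\}$. These connected open sets cover $\partial\cO$. We have $\overline{\Sigma_0}\subset D$, and $\overline{\Sigma_i}\cap E=\emptyset$ for $i\ge1$. A closed connected surface in $\R^3$ has a nonempty open set of curved points, and removing a closed disc leaves it connected. So, taking $\rho$ small, we may assume that \emph{each $\Sigma_i$ contains a curved point}.

Let $\fX$ be the Fr\'echet space of smooth divergence-free fields on $\bO$ tangent to $\partial\cO$. It is a Lie algebra for
\[
[X,Y]=(X\cdot\nabla)Y-(Y\cdot\nabla)X=\curl(Y\wedge X).
\]
Let $P$ be the Leray projector of $\cO$. It vanishes on gradients, and is continuous on $L^2(\cO)$ and on the H\"older spaces $C^{j,\nu}(\bO)$, $j\geq0$, $0<\nu<1$. We set
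\[
\cA:=\{Pf\ :\ f\in C_c^\infty(B;\R^3)\}\subset\fX,
\]
and we denote by $\fg$ the smallest closed Lie subalgebra of $\fX$ containing $\cA$. In $\Omega$, the elements of $\cA$ are admissible gradients of harmonic functions. The aim of this section is the following statement.

\begin{proposition}\label{P1}
Let $Y\in C^\infty([0,1];\fX)$, and let $Q\subset L\subset\bO$ be compact sets such that $\phi^Y_t(L)\cap\overline D=\emptyset$ and $\phi^Y_t(Q)\cap\overline\Pi=\emptyset$ for all $t$. For every integer $r\ge1$ and every $\eps>0$ there is $y\in C_c^\infty((0,1);\cA)$ such that
\[
\|\phi^y_1-\phi^Y_1\|_{C^r(\bO)}<\eps,\qquad \sup_t\|\phi^y_t-\phi^Y_t\|_{C^r(Q)}<\eps,\qquad \phi_t^y(L)\cap E=\emptyset\ \text{ for all }t.
\]
\end{proposition}

We pass from brackets to flows by the classical product formulas (see \cite{AS}, and \cite{AK,KMP} for recent work on groups of diffeomorphisms). Let $\cF\subset\fX$ be stable under multiplication by real numbers. An \emph{$\cF$-path} is the flow on $[0,1]$ of an $\cF$-valued field that is piecewise constant in time.

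\begin{lemma}\label{Lpath}
Let $Y:[0,1]\to\fX$ be piecewise continuous, with values in the closed Lie algebra generated by $\cF$. Then $(\phi^Y_t)$ is a limit of $\cF$-paths in $C^0([0,1];C^\infty(\bO))$.
\end{lemma}

\begin{proof}
Limits of $\cF$-paths are stable under concatenation. Let $\mathcal L$ be the set of $X\in\fX$ such that $(e^{ctX})_{t\in[0,1]}$ is such a limit for every $c\in\R$. It is closed and contains $\cF$. For $X,X'\in\mathcal L$, consider
\[
\psi_j=e^{X'/j}e^{X/j}\qquad\text{or}\qquad \psi_j=e^{-X'/\sqrt j}e^{-X/\sqrt j}e^{X'/\sqrt j}e^{X/\sqrt j}.
\]
Then $\psi_j=\id+Z/j+o(1/j)$ in every $C^r$, with $Z=X+X'$ or $Z=[X,X']$ respectively. By the discrete Gronwall lemma, the iterates $\psi_j^{\lfloor jt\rfloor}$ converge uniformly to $e^{tZ}$. The same lemma and the chain rule bound them in every $C^r$, by induction on $r$. They therefore converge in $C^\infty$, uniformly in $t$. The flows making up a single factor $\psi_j$ tend to the identity, so $Z\in\mathcal L$. Thus $\mathcal L$ is a closed Lie algebra, and we conclude by approximating $Y$ by step functions.
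\end{proof}

\subsection{Brackets in the interior}

\begin{proposition}\label{P2}
One has $Pf\in\fg$ for every $f\in C^\infty_c(\cO;\R^3)$.
\end{proposition}

The proof uses Kelvin transforms of harmonic exponentials, corrected so as to satisfy the boundary condition. This idea comes from the work of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} on the linearized Calder\'on problem. We need a support lemma.

\begin{lemma}\label{Lsupp}
Let $w$ be a compactly supported distribution on $\R^3_\xi$ and let $\kappa>0$. Assume that for each unit vector $\theta\in\R^3$ one has $|\langle w,e^{z\theta\cdot\xi}\rangle|\le C_\theta e^{\kappa|z|}$ for all $z\in\C$. Then $\supp w\subset\{|\xi|\le\kappa\}$.
\end{lemma}

\begin{proof}
After mollifying, which increases $\kappa$ arbitrarily little, we may assume that $w$ is smooth. By the Paley--Wiener theorem in one variable, the integral of $w$ over the plane $\{\theta\cdot\xi=s\}$ vanishes for $|s|>\kappa$. Helgason's support theorem \cite[Ch.~I, Theorem 2.6]{Hel} states that a test function with this property for all $\theta$ vanishes for $|\xi|>\kappa$.
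\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\Lambda$ be a continuous linear form on $C^\infty(\bO;\R^3)$ vanishing on $\fg$. By the Hahn--Banach theorem, it suffices to show that $\Lambda(Pf)=0$. Replacing $\Lambda$ by $\Lambda\circ P$, we assume that $\Lambda=\Lambda\circ P$. We view $\Lambda$ as a vector distribution on $\R^3$ supported in $\bO$, and extend it to complex fields. It is divergence-free and vanishes in $B$. Let $U$ be the component of $\cO\setminus\supp\Lambda$ containing $B$. We must prove that $U=\cO$.

\smallskip\noindent{\bf 1.} We claim that
\begin{equation}\label{runge}
\Lambda([Pf,Pf'])=0\qquad\text{for all } f,f'\in C_c^\infty(U;\R^3).
\end{equation}
For $Y\in\fX$, the distribution $f\mapsto\Lambda([Pf,Y])$ is divergence-free in $\cO$. It is curl-free in $U$: if $f$ is the curl of a field compactly supported in $U$, then $Pf=f$, and $[f,Y]$ is compactly supported in $U$. So it is harmonic in $U$, and it vanishes in $U$ as soon as it vanishes in $B$. This applies to $Y\in\cA$. By antisymmetry it then applies to $Y=Pf'$, which gives \eqref{runge}.

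\smallskip\noindent{\bf 2.} Suppose that $U\ne\cO$. Placing the origin at a point of $U$ close to $\cO\cap\partial U$, we have
\[
0<d:=\dist(0,\supp\Lambda)<d':=\dist(0,\partial\cO),\qquad B(0,d)\subset U.
\]
Choose $d_1\in(d/2,d)$ and $\kappa$ with $\frac12(1/d_1+1/d')<\kappa<1/d$. Put $\xi=x/|x|^2$. For $a\in\C^3$ with $a\cdot a=0$, the function
\[
H_a(x):=|\xi|\,e^{a\cdot\xi}
\]
is harmonic in $\R^3\setminus\{0\}$, since it is the Kelvin transform of a harmonic function. Let $\chi$ be smooth, zero near $0$, and equal to $1$ for $|x|\ge d/4$. As $H_a-H_0=O(|x|^{-2})$ at infinity, the function $\Delta(\chi(H_a-H_0))$ has integral zero. It thus equals $-\dv f_a$ for some $f_a\in C_c^\infty(B(0,d/2);\C^3)$. For the same reason there is a harmonic function $R_a$ in $\cO$ with $\partial_nR_a=\partial_n(H_a-H_0)$ on $\partial\cO$. Then $Pf_a=f_a+\nabla(\chi(H_a-H_0)-R_a)$, so that
\begin{equation}\label{Pfa}
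Pf_a=\nabla H_a-\nabla(H_0+R_a)\quad\text{on }\bO\cap\{|x|\ge d_1\}.
\end{equation}

Let $\theta,\theta'\in\R^3$ be orthonormal, let $z\in\C$, and take $a=z(\theta+i\theta')/2$ and $a'=z(\theta-i\theta')/2$. Note that $|a\cdot\xi|$ and $|a'\cdot\xi|$ are at most $|z|/(2|x|)$. On $\bO\cap\{|x|\ge d_1\}$, and up to factors polynomial in $|z|$, each $C^N$ norm of $\nabla H_a$ is bounded by $e^{|z|/(2d_1)}$. By elliptic estimates, each $C^N$ norm of $\nabla(H_0+R_a)$ is bounded in the same sense by $e^{|z|/(2d')}$. The same holds for $a'$, and $\Lambda$ is controlled by one of these norms. Inserting \eqref{Pfa} in \eqref{runge}, we obtain
\begin{equation}\label{gain}
|\Lambda([\nabla H_a,\nabla H_{a'}])|\le Ce^{\kappa|z|},\qquad z\in\C.
\end{equation}

\smallskip\noindent{\bf 3.} We have the identity
\[
[\nabla H_a,\nabla H_{a'}]=\tfrac12\curl\curl(H_{a'}\nabla H_a-H_a\nabla H_{a'})
=\tfrac{iz}2\curl\curl\big(|\xi|^2e^{z\theta\cdot\xi}\,\nabla_x(\theta'\cdot\xi)\big).
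\]
Define a vector distribution $\Theta$ in the variable $\xi$ by
\[
\langle\Theta,A\rangle:=\Big\langle\curl\curl\Lambda,\ |\xi|^2\sum_{j=1}^3A_j(\xi)\nabla_x\xi_j\Big\rangle .
\]
It has compact support in $\{0<|\xi|\le1/d\}$. Since $\curl\curl\Lambda$ vanishes on gradients, $\dv_\xi(|\xi|^{-2}\Theta)=0$. Estimate \eqref{gain} says that $|z\langle\Theta,\theta'e^{z\theta\cdot\xi}\rangle|\le Ce^{\kappa|z|}$. For $c\in\R^3$ we have
\[
\langle\curl_\xi\Theta,c\,e^{z\theta\cdot\xi}\rangle=z\langle\Theta,(\theta\wedge c)\,e^{z\theta\cdot\xi}\rangle,
\]
and $\theta\wedge c$ is orthogonal to $\theta$. Lemma \ref{Lsupp} therefore gives $\curl_\xi\Theta=0$ in the simply connected set $\{|\xi|>\kappa\}$.

In this set, $\Theta=\nabla\varphi$ with $\dv(|\xi|^{-2}\nabla\varphi)=0$. This equation is elliptic with analytic coefficients, so $\Theta$ is analytic there. As it vanishes for $|\xi|>1/d$, it vanishes for $|\xi|>\kappa$. Hence $-\Delta\Lambda=\curl\curl\Lambda=0$ in $B(0,1/\kappa)$. Since $\Lambda$ vanishes in $B(0,d)$, it vanishes in the larger ball $B(0,1/\kappa)$. This contradicts the definition of $d$.
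\end{proof}

\subsection{Brackets at the wall}
Let $\delta>0$ be small. We use the coordinates $x=\sigma-s\,n(\sigma)$, with $\sigma\in\partial\cO$ and $0\le s<\delta$, and write the volume form as $J\,d\sigma\,ds$. In this subsection, gradients, divergences and brackets of objects defined on $\partial\cO$ are the intrinsic ones.

A field $X\in\fX$ is written $V(s)+w\,\partial_s$, where $V(s)$ is a vector field on $\partial\cO$. The conditions $\dv X=0$ and $X\cdot n=0$ amount to
\begin{equation}\label{normal}
Jw=-\dv\int_0^sJV\,ds'.
\end{equation}
Let $\sum_js^jV_j(X)$ be the Taylor series of $V$, and let $\fX_j$ be the set of $X\in\fX$ with $V_i(X)=0$ for $i<j$. For $X\in\fX_j$, \eqref{normal} gives $w=-s^{j+1}\dv V_j/(j+1)+O(s^{j+2})$.

The tangential part of $[X,X']$ is $[V,V']+w\partial_sV'-w'\partial_sV$. With the notation $L_V\zeta:=[V,\zeta]-(\dv V)\zeta$, it follows that
\begin{equation}\label{br01}
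V_0([X,X'])=[V_0,V_0'],\qquad V_1([X,X'])=L_{V_0}V_1'-L_{V_0'}V_1 .
\end{equation}
Likewise, if $X\in\fX_1$ and $X'\in\fX_j$, then $[X,X']\in\fX_{j+1}$ and $V_{j+1}([X,X'])=\mathcal B_j(V_1,V_j')$, where
\begin{equation}\label{brj}
\mathcal B_j(V,V'):=[V,V']-\frac j2(\dv V)V'+\frac1{j+1}(\dv V')V .
\end{equation}

For an open set $\Sigma\subset\partial\cO$, let $W(\Sigma)=\{\sigma\in\Sigma,\ 0\le s<\delta\}$. Let $\fg(\Sigma)$ be the Lie algebra of the elements of $\fg$ with compact support in $W(\Sigma)$, and let $\Vect_c(\Sigma)$ be the space of smooth compactly supported vector fields on $\Sigma$.

\begin{proposition}\label{P3}
Let $\cM_j:=\{V_j(X):X\in\fg(\Sigma)\cap\fX_j\}$. Then $\cM_0=\Vect_c(\Sigma)$. Moreover, every curved point $p\in\Sigma$ has an open neighborhood $U\subset\Sigma$ such that $\Vect_c(U)\subset\cM_j$ for all $j$.
\end{proposition}

The first assertion is a local form of the fact, due to Kazandjian, Mohsen and Pozzoli \cite{KMP}, that gradients generate all vector fields. The finite differences used below are of a kind familiar in the representation theory of vector fields, see \cite{BF}.

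\begin{proof}
{\bf 1.} Let $S=2\,dn$. This is a field of symmetric endomorphisms, nonzero exactly at the curved points. We claim that for each $g\in C_c^\infty(\Sigma)$ there is $X_g\in\fg(\Sigma)$ with
\[
V_0(X_g)=\nabla g,\qquad V_1(X_g)=S\nabla g .
\]
Solve the Laplace equation in formal power series in $s$ and apply Borel's lemma. This gives a smooth function $\tilde g=g+O(s^2)$, supported in $\supp g\times[0,\delta/3]$, whose Laplacian vanishes to infinite order on $\partial\cO$. The tangential part of its Euclidean gradient $\nabla_x\tilde g$ is
\[
(1-s\,dn)^{-2}\nabla\tilde g(\cdot,s)=\nabla g+sS\nabla g+O(s^2).
\]
We modify it in $\supp g\times[\delta/3,2\delta/3]$ to get $V$ with $\int_0^\delta JV\,ds=0$, and define $w$ by \eqref{normal}. The resulting field $X_g\in\fX$ has compact support in $W(\Sigma)$. The difference $X_g-\nabla_x\tilde g$ vanishes to infinite order on $\partial\cO$, so it is a $C^\infty$ limit of fields compactly supported in $\cO$. By Proposition \ref{P2}, $X_g=P(X_g-\nabla_x\tilde g)\in\fg$.

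\smallskip\noindent{\bf 2.} For $f,g\in C_c^\infty(\Sigma)$, set
\[
Z_{f,g}:=-\tfrac1{12}\big([X_f,X_{g^3}]-3[X_{fg},X_{g^2}]+3[X_{fg^2},X_g]\big)\in\fg(\Sigma).
\]
Writing $\ell=\nabla g$, we claim that
\begin{equation}\label{Z}
V_0(Z_{f,g})=f|\ell|^2\ell,\qquad V_1(Z_{f,g})=f\big(2|\ell|^2S\ell+(S\ell\cdot\ell)\ell\big).
\end{equation}
Indeed, by \eqref{br01}, the coefficients $V_0$ and $V_1$ of $[X_{g_1},X_{g_2}]$ are bidifferential operators in $(g_1,g_2)$ of total order three, which vanish when $g_2$ is constant. In $-12Z_{f,g}$ they act on the kernel $f(\sigma_1)(g(\sigma_2)-g(\sigma_1))^3$ and are evaluated at $\sigma_1=\sigma_2$. Only their terms of order three contribute. These terms are, respectively,
\[
\nabla^2g_2\,\nabla g_1-(1\leftrightarrow2),\qquad
\big(S\,\nabla^2g_2\,\nabla g_1-\nabla^2g_1\,S\nabla g_2-\Delta g_1\,S\nabla g_2\big)-(1\leftrightarrow2).
\]
Their value is found by replacing each derivative of $g_1$ by $-\ell$, each derivative of $g_2$ by $\ell$, and multiplying by $6f$. This gives \eqref{Z}.

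By a partition of unity, with cut-off local coordinates as functions $g$, we see the following.
\begin{equation}\label{span}
\parbox{0.85\textwidth}{For $U\subset\Sigma$ open, each $V\in\Vect_c(U)$ is a finite sum of fields $f|\nabla g|^2\nabla g$ with $f,g\in C^\infty_c(U)$ and $\supp f\subset\supp V$.}
\end{equation}
So each $V\in\Vect_c(\Sigma)$ equals $V_0(X)$ for some $X\in\fg(\Sigma)$ with $\supp V_1(X)\subset\supp V$. In particular $\cM_0=\Vect_c(\Sigma)$. By \eqref{br01}, the space $\cM_1$ is then stable under $L_V$ for all $V\in\Vect_c(\Sigma)$.

\smallskip\noindent{\bf 3.} Let $p$ be curved. Choose $g$ with $S\ell\cdot\ell\ne0$ at $p$, and $f$ equal to $|\ell|^{-2}$ near $p$. For the field $Z_{f,g}-X_g$, the coefficient $V_0$ vanishes near $p$, while $V_1\cdot\ell=2S\ell\cdot\ell\neq0$ at $p$. By Step 2 we can cancel $V_0$ without changing $V_1(p)$. Hence there is $\zeta\in\cM_1$ with $\zeta(p)\ne0$.

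Let vector fields act on functions as derivations. Take $c\in C_c^\infty(\Sigma)$ with $c(p)=0$, $dc(p)=0$ and $\zeta(\zeta c)(p)\ne0$. Then
\[
L_{c\zeta}\zeta=h\zeta\in\cM_1,\qquad\text{where } h=-2\,\zeta c-c\dv\zeta\ \text{ satisfies }\ \zeta h(p)\ne0 .
\]
For every $V\in\Vect_c(\Sigma)$, the space $\cM_1$ therefore contains
\[
L_V(h\zeta)-L_{hV}\zeta=2(Vh)\zeta+(\zeta h)V .
\]
The right-hand side is a pointwise endomorphism applied to $V$, with eigenvalues $3\zeta h$ and $\zeta h$. So $\Vect_c(U)\subset\cM_1$ for $U:=\{\zeta h\ne0\}$.

\smallskip\noindent{\bf 4.} Assume that $\Vect_c(U)\subset\cM_j$ for some $j\ge1$. For $f,g\in C_c^\infty(U)$, \eqref{brj} shows that $\cM_{j+1}$ contains
\[
\mathcal B_j(\nabla g,fg\nabla g)-\mathcal B_j(g\nabla g,f\nabla g)=\Big(2+\frac j2+\frac1{j+1}\Big)f|\nabla g|^2\nabla g .
\]
By \eqref{span}, $\Vect_c(U)\subset\cM_{j+1}$.
\end{proof}

\subsection{Moving the whole fluid by potential flows}
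To act at a point of the wall that is not curved, we carry it to a curved point, act there, and carry it back.

\begin{proof}[Proof of Proposition \ref{P1}]
Take $\delta$ so small that $W(\Sigma_0)\subset D$, that $W(\Sigma_i)\cap E=\emptyset$ for $i\ge1$, and that $\dist(\phi^Y_t(Q),\Pi)>3\delta$ for all $t$. Let $\eta>0$ be small. Denote by $\mathcal G(\Sigma)$ the group generated by the $e^X$, $X\in\fg(\Sigma)$. If $\Sigma$ is connected, this group acts transitively on $\Sigma$, because $\cM_0=\Vect_c(\Sigma)$.

\smallskip\noindent{\bf 1.} To each $q\in\partial\cO$ we attach an open set $\Sigma^q\subset\partial\cO$ and a diffeomorphism $G_q$ which sends a curved point of $\Sigma^q$ to $q$.
\begin{itemize}
\item[(a)] If $q\in\Sigma_0$, we take $\Sigma^q=\Sigma_0$ and $G_q\in\mathcal G(\Sigma^q)$.
\item[(b)] If $q\in\overline\Pi\setminus\Sigma_0$, then $q\in\Sigma_i$ for some $i\ge1$. Let $\Sigma^q$ be the component of $q$ in $\{\sigma\in\Sigma_i:\dist(\sigma,\Pi)<\delta\}$. It contains a curved point. Otherwise it would lie in $\Pi$, hence be closed in $\Sigma_i$, hence equal $\Sigma_i$, which does contain one. We take $G_q\in\mathcal G(\Sigma^q)$.
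\item[(c)] In the remaining case, $q$ is a limit of curved points, and we take $\Sigma^q=\partial\cO$. Choose two elements of $\fg$ which span the tangent plane at $q$. As $Z$ runs over their small linear combinations, the points $e^{-Z}(q)$ cover a neighborhood of $q$ in $\partial\cO$. So we can take $G_q=e^Z$ with $Z\in\fg$ and $\|Z\|_{C^r}<\eta$.
\end{itemize}

\smallskip\noindent{\bf 2.} Let $\cF$ be the union of $\fg$ and of the push-forwards $(G_q)_*\fg(\Sigma^q)$. We claim that its linear span is dense in $\fX$.

A field $X\in\fX_j$ equals $s^jV_j+O(s^{j+1})$, and $s\circ G_q^{-1}=c\,s+O(s^2)$ for a smooth function $c>0$ on $\partial\cO$. So $(G_q)_*X$ lies in $\fX_j$, with leading coefficient $c^j(G_q)_*V_j$. By Proposition \ref{P3} and a partition of unity, the span of $\cF$ contains elements of $\fX_j$ with any prescribed leading coefficient.

Given $X\in\fX$ and $N\geq2$, we can therefore subtract from $X$ an element of this span so that the remainder $X'$ lies in $\fX_{N+1}$. Then $X'$ is the $C^N$ limit of fields $f_i\in C_c^\infty(\cO;\R^3)$. It is thus the $C^{N-1}$ limit of the fields $Pf_i$, which belong to $\fg$. This proves the claim.

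\smallskip\noindent{\bf 3.} By Lemma \ref{Lpath}, there is an $\cF$-path $\psi$ with $\|\psi_t-\phi^Y_t\|_{C^r(\bO)}<\eta$ for all $t$. For $\eta$ small, $\psi_t(L)$ avoids $\overline D$ and $\dist(\psi_t(Q),\Pi)>2\delta$. A piece of $\psi$ of duration $\tau$, generated by $(G_q)_*X$, composes the current map with $G_qe^{\tau X}G_q^{-1}$. We replace each such piece by finitely many pieces generated by elements of $\fg$, keeping the total duration and the endpoint.

In cases (a) and (b), $G_qe^{\tau X}G_q^{-1}\in\mathcal G(\Sigma^q)$, so we can use elements of $\fg(\Sigma^q)$. Neither the old piece nor the new ones move a neighborhood of the image of $Q$. In case (a) they do not move the image of $L$ either. In case (b), each point either stays fixed or stays in $W(\Sigma^q)$, which does not meet $E$.

In case (c), we first subdivide the piece, so that $\|\tau X\|_{C^r}<\eta$ and $\psi$ varies by less than $\eta$ in $C^r$ on each part. We then replace each part by the three successive flows $e^{-Z}$, $e^{\tau X}$, $e^Z$. The new path stays within $C\eta$ of $\phi^Y$ in $C^r(\bO)$, where $C$ depends only on $Y$, $r$ and $\cO$.

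For $\eta$ small, we have obtained a $\fg$-path with the three required properties. These properties are open in $C^0([0,1];C^r(\bO))$. By Lemma \ref{Lpath} they hold for some $\cA$-path. Finally, we multiply the generating field by a smooth function of time which is close to $1$ in $L^1$, and which vanishes near $0$, near $1$ and near the switching times.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Preliminaries}
By \eqref{hyp}, we can choose the ball $D$ so that $\overline D$ meets none of the sets $\phi^X_t(K)$. We construct $\cO$ as in Section \ref{ssdomain}. We fix $\beta\in(0,\alpha)$, and $\nu$ stands for either $\beta$ or $\alpha$. Let $\pi$ be a linear extension operator from $\bO$ to $\R^3$, with values supported in a fixed ball, and continuous for all $C^j$ and H\"older norms. We use the following standard facts.

First, if a field $U$ on $\R^3$ satisfies $\int\|U\|_{C^k}\,dt\le M$, then the chain rule and Gronwall's lemma give
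\begin{equation}\label{flow}
\|\phi^U(t,s,\cdot)-\id\|_{k,\nu}\le C(M)\Big|\int_s^t\|U\|_{k,\nu}\,dt'\Big| .
\end{equation}
Gronwall's lemma, \eqref{flow} and interpolation then yield the following.
\begin{equation}\label{stab}
\parbox{0.85\textwidth}{If $U_j$ and $U$ are bounded in $L^1_tC^{k,\alpha}_x$ and $U_j\to U$ in $L^1_tC^0_x$, then $\phi^{U_j}(t,s,\cdot)-\phi^U(t,s,\cdot)\to0$ in $C^{k,\beta}$, uniformly in $(t,s)$.}
\end{equation}

Next, the Schauder theory of the div-curl system \cite{Morrey,BvW} gives
\[
\|Pa\|_{k,\nu}\le C\big(\|\curl a\|_{k-1,\nu}+\|a\|_{L^2(\cO)}\big)
\]
whenever the right-hand side is finite. For a diffeomorphism $\Phi$ of $\R^3$ or of $\bO$, with inverse $\psi$, let
\[
\Phi^\sharp a:=\sum_{j=1}^3(a_j\circ\psi)\nabla\psi_j
\]
be the push-forward of $a$, viewed as a one-form. This operation respects composition and sends gradients to gradients. Moreover $\curl\Phi^\sharp a=\sum_j\nabla(a_j\circ\psi)\wedge\nabla\psi_j$. Hence, if $\|\psi-\id\|_{C^k}\le M$,
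\begin{equation}\label{weberest}
\|P\Phi^\sharp a\|_{k,\nu}\le C(M)\|a\|_{k,\nu}\big(1+\|\psi-\id\|_{k,\nu}\big).
\end{equation}

\subsection{A fixed point formulation}
Let $\fX^{k,\alpha}$ be the space of divergence-free fields in $C^{k,\alpha}(\bO)$ tangent to $\partial\cO$. Let $\cP$ be the space of fields in $C^{k,\alpha}(\bO)$ whose restriction to $\Omega$ is an admissible gradient. It contains $\cA$.

Given $y\in C^1([0,\tau];\cP)$ and $v_0\in\fX^{k,\alpha}$, we look for a continuous field $v\in L^\infty(0,\tau;\fX^{k,\alpha})$ satisfying Weber's formula
\begin{equation}\label{weber}
v(t)=P\,\Phi_t^\sharp\pi v_0,\qquad\text{where }\Phi_t:=\phi_t^{\pi(y+v)} .
\end{equation}

\begin{lemma}\label{Lexist}
Let $\nu\in\{\beta,\alpha\}$ and $M\ge1$. There is $R=R(M)$ such that, if
\[
\|v_0\|_{k,\nu}\le M,\qquad \int_0^\tau\|y\|_{k,\nu}\,dt\le M,\qquad \tau\le1/R,
\]
then \eqref{weber} has a solution with $\|v(t)\|_{k,\nu}\le R$ for all $t$. The field $u=y+v$ satisfies \eqref{e1} and \eqref{e3} on $(0,\tau)$, with a pressure in $L^\infty(0,\tau;C^{k,\alpha}(\overline\Omega))$.
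\end{lemma}

For $\nu=\beta$, the solution is of class $C^{k,\alpha}$ although its lifespan depends only on the $C^{k,\beta}$ norms. This is needed because smooth maps are not dense in $C^{k,\alpha}$.

\begin{proof}
Let $\mathcal T(v)$ be the right-hand side of \eqref{weber}. Assume that $\int_0^\tau\|v\|_{k,\nu}\,dt\le1$. By \eqref{flow} and \eqref{weberest},
\[
\|\mathcal T(v)(t)\|_{k,\nu}\le R,\qquad \|\mathcal T(v)(t)\|_{k,\alpha}\le A\Big(1+\int_0^t\|v\|_{k,\alpha}\,dt'\Big).
\]
Here $R$ depends only on $M$, while $A$ also depends on the $C^{k,\alpha}$ norms of $v_0$ and $y$. For $\tau\le1/R$, the operator $\mathcal T$ therefore preserves the closed convex set
\[
\big\{v\in C^0([0,\tau]\times\bO;\R^3):\ \|v(t)\|_{k,\nu}\le R,\ \ \|v(t)\|_{k,\alpha}\le Ae^{At}\ \text{ for all }t\big\}.
\]
On this set, the maps $\Phi_t^{-1}-\id$ are bounded in $C^{k,\alpha}$ and uniformly Lipschitz in $t$ with values in $C^0$. They are thus equicontinuous in $t$ with values in $C^1$. By \eqref{stab} they depend continuously on $v$ in $C^0_tC^1_x$. So $\mathcal T(v)$ is equicontinuous in $t$ with values in $L^2$, and it depends continuously on $v$ in $C^0_tL^2_x$. Thanks to the $C^{k,\alpha}$ bound, $L^2$ can be replaced by $C^0$ in both statements. The theorems of Ascoli and Schauder give a fixed point.

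The functions $\psi=\Phi_t^{-1}$ and $(\pi v_0)\circ\psi$ are of class $C^1$ in $(t,x)$ and are transported by $u$. Hence $a=\Phi_t^\sharp\pi v_0$ satisfies
\[
\partial_ta=u\wedge\curl a-\nabla(u\cdot a)
\]
in the sense of distributions in $(0,\tau)\times\cO$. It follows that $\partial_tv=P(u\wedge\curl v)\in L^\infty_tC^{k-1,\alpha}_x$. In $\Omega$ the field $y$ is a gradient, so $\partial_tu-u\wedge\curl u$ is a gradient there, of class $L^\infty_tC^{k-1,\alpha}_x$. This is the Euler equation. Finally, $y$ and $v$ are both admissible in $\Omega$.
\end{proof}

We call \emph{controlled solution} a finite concatenation of solutions of \eqref{weber}, with $y$ and $v$ continuous at the junctions. We still write $\Phi_t$ for the flow of $\pi(y+v)$. If $y$ takes its values in $\cA$, then $\Phi_t$ restricts to a volume-preserving diffeomorphism of $\bO$. For such diffeomorphisms $P\Phi^\sharp P=P\Phi^\sharp$. So in that case the formula
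\begin{equation}\label{weberglobal}
v(t)=P\,\Phi_t^\sharp v(0)
\end{equation}
holds across the junctions.

\begin{lemma}\label{Lfast}
Let $y\in C^\infty_c((0,1);\cP)$ and $y^\sigma(t):=\sigma^{-1}y(t/\sigma)$. Let $v_0$ range over a bounded subset of $\fX^{k,\alpha}$. For $\sigma$ small, \eqref{weber} has a solution on $[0,\sigma]$ with control $y^\sigma$, such that $\Phi_{\sigma s}-\phi^{\pi y}_s\to0$ in $C^{k,\beta}$ as $\sigma\to0$, uniformly in $s\in[0,1]$ and in $v_0$.
\end{lemma}

\begin{proof}
The integral $\int_0^\sigma\|y^\sigma\|_{k,\alpha}\,dt$ does not depend on $\sigma$. Lemma \ref{Lexist} with $\nu=\alpha$ therefore gives solutions $v$ bounded in $C^{k,\alpha}$. The path $s\mapsto\Phi_{\sigma s}$ is the flow of $\pi(y(s)+\sigma v(\sigma s))$, and \eqref{stab} applies.
\end{proof}

\subsection{Holding the fluid in place}

\begin{proposition}\label{Phold}
Let $T'>0$, $\eta>0$ and $v_0\in\fX^{k,\alpha}$. Let $Q\subset L\subset\bO\setminus\overline D$ be compact sets with $Q\cap\overline\Pi=\emptyset$. There is a controlled solution on $[0,T']$ issued from $v_0$, with $y\in C^\infty_c((0,T');\cA)$, such that
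\[
\|\Phi_{T'}-\id\|_{C^{k}(\bO)}<\eta,\qquad \sup_t\|\Phi_t-\id\|_{C^k(Q)}<\eta,\qquad \Phi_t(L)\cap E=\emptyset\ \text{ for all }t.
\]
\end{proposition}

\begin{proof}
All H\"older norms are taken on $\bO$. The volume-preserving diffeomorphisms $\Phi$ of $\bO$ with $\|\Phi-\id\|_{k,\beta}\le1$ have inverses bounded in $C^{k,\beta}$. By \eqref{weberest}, there is $M\ge1$ such that all of them satisfy
\begin{equation}\label{M}
\|P\Phi^\sharp v_0\|_{k,\beta}\le M .
\end{equation}
Let $R=R(M)$ be given by Lemma \ref{Lexist} with $\nu=\beta$. Let $Q'\subset L'$ be compact neighborhoods of $Q$ and $L$ in $\bO$ satisfying the same assumptions as $Q$ and $L$. Set $\tau=T'/N$, where $N\geq RT'$ is a large integer.

\smallskip\noindent{\bf 1.} We claim that the following holds for $N$ large, with a constant $C_0$ depending only on $M$. For every $w_0\in\fX^{k,\alpha}$ with $\|w_0\|_{k,\beta}\le M$, and every $\eta'>0$, there is a controlled solution on $[0,\tau]$ issued from $w_0$, with control in $C_c^\infty((0,\tau);\cA)$, whose flow $\Psi$ satisfies
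\begin{equation}\label{step}
\|\Psi_\tau-\id\|_{k,\beta}<\eta',\qquad \|\Psi_t-\id\|_{C^k(Q')}<C_0\tau+\eta',\qquad \Psi_t(L')\cap E=\emptyset
\end{equation}
for all $t\in[0,\tau]$.

Let $w$ be the solution on $[0,\tau]$ given by Lemma \ref{Lexist} with $y=0$ and $\nu=\beta$. By \eqref{flow}, $\|\phi^w_t-\id\|_{k,\beta}\le C_0\tau$. For $N$ large, independently of $w_0$, the set $\phi^w_t(L')$ thus avoids $\overline D$ and $\phi^w_t(Q')$ avoids $\overline\Pi$.

We extend $\pi w$ by constants in time, mollify it in $(t,x)$ and apply $P$. This gives fields $\tilde w\in C^\infty([0,\tau];\fX)$ which are bounded in $L^\infty_tC^{k,\alpha}_x$ and converge uniformly to $w$. Put $Y(s)=-\tau\tilde w(\tau(1-s))$. By \eqref{stab},
\[
\phi^Y_s\circ\phi^w_\tau\longrightarrow\phi^w_{\tau(1-s)}\quad\text{in }C^{k,\beta},\text{ uniformly in }s\in[0,1].
\]
We fix $\tilde w$ close to $w$, and apply Proposition \ref{P1} to $Y$, with $r=k+1$ and with the sets $\phi^w_\tau(Q')\subset\phi^w_\tau(L')$. We obtain $y\in C^\infty_c((0,1);\cA)$ such that, for all $s$,
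\[
\|\phi^y_1\circ\phi^w_\tau-\id\|_{k,\beta}<\eta',\qquad \|\phi^y_s\circ\phi^w_\tau-\id\|_{C^k(Q')}<C_0\tau+\eta',\qquad \phi^y_s(\phi^w_\tau(L'))\cap E=\emptyset .
\]
Now we follow $w$ on $[0,\tau-\sigma]$ and apply the control $y^\sigma$ during $[\tau-\sigma,\tau]$. The states $w(\tau-\sigma)$ are bounded in $C^{k,\alpha}$, and $\phi^w_{\tau-\sigma}\to\phi^w_\tau$ in $C^{k,\beta}$. By Lemma \ref{Lfast}, $\Psi_{\tau-\sigma+\sigma s}\to\phi^y_s\circ\phi^w_\tau$ in $C^{k,\beta}$, uniformly in $s$. So \eqref{step} holds for $\sigma$ small.

\smallskip\noindent{\bf 2.} We apply the claim successively on the intervals $[i\tau,(i+1)\tau]$. Assume that $\|\Phi_{i\tau}-\id\|_{k,\beta}\le1$. Then \eqref{weberglobal} and \eqref{M} give $\|v(i\tau)\|_{k,\beta}\le M$, so the claim applies to $w_0=v(i\tau)$. We have
\[
\Phi_{i\tau+t}-\id=(\Psi_t-\id)\circ\Phi_{i\tau}+(\Phi_{i\tau}-\id).
\]
Hence $\|\Phi_{(i+1)\tau}-\id\|_{k,\beta}\le\|\Phi_{i\tau}-\id\|_{k,\beta}+C\eta'$, where $C\geq1$ depends only on $k$, $\beta$ and $\cO$.

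If $CN\eta'\le1$, the construction thus reaches the time $T'$, and $\|\Phi_{i\tau}-\id\|_{k,\beta}\le CN\eta'$ for all $i\le N$. For $\eta'$ small we also have $\Phi_{i\tau}(Q)\subset Q'$ and $\Phi_{i\tau}(L)\subset L'$. So $\Phi_t(L)$ avoids $E$, and
\[
\|\Phi_t-\id\|_{C^k(Q)}\le C(C_0\tau+\eta')+CN\eta'\qquad\text{for all }t\in[0,T'].
\]
It remains to choose first $N$ large, and then $\eta'$ small.
\end{proof}

\subsection{Following the prescribed motion}
We now prove Theorem \ref{main}.

\smallskip\noindent{\bf 1.} Extend $X$ smoothly to $[0,T]\times\bO$. At each time, $PX\in\fX$ and $X-PX\in\cP$. Let $t_i=iT/(2N)$. On $[t_i,t_{i+1})$, let $X^N=2PX$ if $i$ is even, and $X^N=2(X-PX)$ if $i$ is odd.

The flows of the fields $\pi X^N$ are uniformly Lipschitz in time with values in every $C^r$, and $X^N\to X$ weakly in time. By Ascoli's theorem and uniqueness for ordinary differential equations, these flows converge to $\phi^{\pi X}$ in $C^0_tC^k_x$. We fix $N$ so large that the flow $h$ of $\pi X^N$ satisfies
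\begin{equation}\label{h}
\|h_t-\phi^X_t\|_{C^k(K)}<\eps/3,\qquad \|h_t-h_{t'}\|_{C^k(K)}<\eps/3\qquad\text{for all $i$ and } t,t'\in[t_i,t_{i+1}],
\end{equation}
and that $h_t(K)$ avoids $\overline\Gamma\cup\overline D$ and $h_t(K_0)$ avoids $\overline\Pi$ at all times.

Choose compact neighborhoods $K_0'\subset K'$ of $K_0$ and $K$ in $\overline\Omega$ with the same avoidance properties. Since $X^N$ is tangent to $\partial\Omega\setminus\Gamma$, the sets $L_i:=h_{t_i}(K')$ and $Q_i:=h_{t_i}(K_0')$ are neighborhoods of $h_{t_i}(K)$ and $h_{t_i}(K_0)$ in $\overline\Omega$.

\smallskip\noindent{\bf 2.} We build a controlled solution in finitely many stages, each with an error less than a small $\eta>0$.

\emph{Start.} Extend $u_0$ to $a\in C^{k,\alpha}(\bO)$. Take $v_0=Pa$ and $y(t)=\mu(t/\sigma)(a-Pa)\in\cP$ on $[0,\sigma]$, where $\mu$ is smooth, $\mu(0)=1$ and $\mu(1)=0$. Then \eqref{e2} holds. By Lemma \ref{Lexist} and \eqref{flow}, a solution exists for small $\sigma<t_1$, and its flow is within $\eta$ of the identity in $C^k$.

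Then we perform the next two stages on each interval $[t_i,t_{i+1}]$ in turn, beginning at the time $\sigma$ when $i=0$.

\emph{Move.} Let $Y_i$ be the smooth field on $[0,1]$ obtained from $X^N$ on $[t_i,t_{i+1})$ by rescaling time. If $i$ is even, let $y$ be given by Proposition \ref{P1} for $Y_i$, $L_i$ and $Q_i$, with $r=k$. If $i$ is odd, let $y$ be the product of $Y_i$ with a cutoff in time close to $1$ in $L^1(0,1)$. In both cases we run $y$ in a very short time, by Lemma \ref{Lfast}.

\emph{Hold.} We apply Proposition \ref{Phold}, with the sets $L_{i+1}$ and $Q_{i+1}$, until the time $t_{i+1}$.

Each stage can be started from any state in $\fX^{k,\alpha}$, and $y$ vanishes at the junctions. So $u=y+v$ is a solution of \eqref{e1}--\eqref{e3} on $[0,T]$ with the required regularity.

\smallskip\noindent{\bf 3.} Let $\eta\to0$. We show by induction that $\Phi$ maps $K$ into $\overline\Omega$, and that it equals $h_{t_i}+o(1)$ in $C^k(K)$ at the beginning of the $i$-th move, and $h_{t_{i+1}}+o(1)$ at the beginning of the $i$-th hold.

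If this is true at the beginning of a stage, then the images of $K$ and $K_0$ lie in the relative interiors of the sets $L_j$ and $Q_j$ used for that stage. The estimate at the end of the stage follows from the chain rule. As for confinement, there are two cases. During a hold or an even move, the flow preserves $\cO$ and $\partial\cO$, and the trajectories issued from $L_j$ avoid $E$, outside which $\cO$ and $\Omega$ coincide. During the start or an odd move, they avoid $\overline\Gamma$ for $\eta$ small, and $u$ is tangent to $\partial\Omega\setminus\Gamma$. In both cases interior particles remain in $\Omega$ and boundary particles remain on $\partial\Omega$. This closes the induction.

Thus $u$ confines $K$, and $\phi^u_T=h_T+o(1)$ in $C^k(K)$. Moreover, for $t\in[t_i,t_{i+1}]$, the map $\phi^u_t$ is within $o(1)$ of $h_{t'}$ in $C^k(K_0)$ for some $t'\in[t_i,t_{i+1}]$, uniformly in $t$. With \eqref{h}, this gives \eqref{final} and \eqref{track} for $\eta$ small. Theorem \ref{main} is proved. \qed

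\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\gamma_0=f_0(\mathcal S)$. It suffices to find a smooth volume-preserving isotopy $(h_t)$ of $\Omega$, with compact support, such that $h_0=\id$ and $h_1\circ f_0=f_1$. Theorem \ref{main} then applies to its generating field, rescaled to $[0,T]$, with $K=K_0=\gamma_0$.

We use Moser's argument \cite{Moser}. Let $G$ be a compactly supported diffeomorphism of $\Omega$, and let $Z\in C_c^\infty(\Omega;\R^3)$ satisfy $\dv Z=1-\det DG$. If $(m^Z_s)$ is the flow of $Z/(1-s+s\det DG)$, then $G\circ m^Z_1$ preserves volume.

The isotopy extension theorem gives a compactly supported isotopy $(G_t)$ with $G_0=\id$ and $G_1\circ f_0=f_1$. By the assumption on the volumes, $1-\det DG_1$ has integral zero on each of the two components of $\Omega\setminus\gamma_0$. We solve $\dv Z=1-\det DG_1$ near $\gamma_0$, with $Z=0$ on $\gamma_0$, by integrating along the normals, and we cut the solution off. The remaining error has compact support and integral zero in each component. It is therefore the divergence of a field compactly supported in $\Omega\setminus\gamma_0$. We obtain a global solution $Z$ vanishing on $\gamma_0$. Replacing $G_t$ by $G_t\circ m^Z_t$, we may assume that $G_1$ preserves volume.

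Next we solve $\dv Z_t=1-\det DG_t$ by means of a fixed continuous linear right inverse of the divergence, with compactly supported values. Then $Z_0=Z_1=0$, and $h_t=G_t\circ m^{Z_t}_1$ is the required isotopy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We apply Theorem \ref{main} successively on the intervals $[j,j+1]$, $j\geq0$, with $X=0$, with the initial velocity $u(j)$ and with the compact set $\phi^u_j(K)\subset\Omega$. We choose the error so small that $\|\phi^u_t-\phi^u_j\|_{C^k(K)}\le2^{-j-1}\eps$ for $t\in[j,j+1]$, and we sum over $j$.
\end{proof}

\end{document}
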